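\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm e}
\newcommand{\M}{\mathcal M}
\newcommand{\Cov}{\mathrm{Cov}}

\begin{document}
\title{Online Contention Resolution for Matchings with Vanishing Probabilities: Beyond the Independence Benchmark}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider online contention resolution schemes (OCRSs) for matchings when the edges arrive in adversarial order and have vanishing probabilities. Ma, MacRury, and Nuti placed the optimal selectability between the independence benchmark $(3-\sqrt5)/2\approx0.382$ and $0.390$, and suggested that the benchmark is the truth. We show that it is not, and determine the optimal selectability to three decimal places. We give a simple OCRS that is $0.3845$-selectable on all graphs, and prove that no OCRS is $0.3852$-selectable, even on bipartite graphs with the order known in advance. On trees, and on all graphs of bounded degeneracy, we find the optimal selectability exactly. It is a constant $\tau\approx0.386$ defined by a linear integral equation, so trees are strictly easier than bipartite graphs.
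\end{abstract}

\section{Introduction}

A platform that matches supply to demand in real time often works in two stages. It first solves a fluid relaxation, which says how often each pair should be matched. It then tries to follow this fractional solution as matching opportunities appear one at a time. Online contention resolution schemes \citep{FSZ} carry out the second stage, and their guarantees translate directly into prophet inequalities \citep{LS,EFGT}.

An \textit{input} $(G,\bm x)$ consists of a simple graph $G=(V,E)$ and positive edge values with
\[
\sum_{e\in\partial(v)}x_e\le1\qquad\forall v\in V,
\]
where $\partial(v)$ is the set of edges at $v$. Each edge $e$ is \textit{active} with probability $x_e$, independently of the others. An \textit{online contention resolution scheme} (OCRS) knows the input, observes the states of the edges in sequence, and irrevocably accepts or rejects each active edge when it is observed. The accepted edges must form a matching $\M$. The order is fixed beforehand by an adversary who knows the scheme but not its random bits. The scheme is \textit{$c$-selectable} if $\Pr[e\in\M]\ge cx_e$ for every edge and every order.

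Throughout, $\eps:=\max_ex_e$. An OCRS is \textit{$c$-selectable in the vanishing regime} if it is $(c-f(\eps))$-selectable on every input, for some $f$ with $f(\eps)\to0$ as $\eps\to0$. The supremum of such $c$ is the \textit{selectability} of the regime.

\citet{MMN} showed that
\[
\alpha:=\frac{3-\sqrt5}2\approx0.38197
\]
is attainable in this regime. This constant solves $\alpha=(1-\alpha)^2$, and it is the natural limit when the two endpoints of an edge are free independently. They also proved upper bounds of $0.390$ for general graphs and $0.393$ for trees. Finally, they showed that $\alpha$ is optimal, already on trees, among schemes for which $|\M|$ is concentrated, and they posited that an optimal scheme has this property. The optimality of $\alpha$ is recorded as a conjecture by \citet{ANN}. This leaves the following question.

\begin{quote}
\emph{Can an OCRS beat the independence benchmark in the vanishing regime, and if so, by how much?}
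\end{quote}

\subsection{Outline of Results}

Our first result is that the benchmark can be beaten on every graph.

\begin{theorem}\label{thm:pos}
There is a polytime OCRS that is $(0.3845-O(\eps^{1/3}))$-selectable on every input.
\end{theorem}

The scheme makes one three-way random choice before the first arrival, and then performs a constant number of arithmetic operations per edge. Apart from $\eps$, it needs no advance knowledge of the input. The initial choice changes the size of the matching by a constant factor, which is how the scheme escapes the upper bound for concentrated schemes. Our second result shows that it is nearly optimal.

\begin{theorem}\label{thm:neg}
No OCRS is $0.3852$-selectable in the vanishing regime, even on bipartite graphs, and even if it is told the arrival order in advance.
\end{theorem}

Thus the selectability is $0.385$ to three decimal places. This holds for general graphs and for bipartite graphs, whether or not the order is known. Theorem~\ref{thm:neg} also improves the best upper bounds for arbitrary edge values, which were the same $0.390$ and $0.393$.

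For trees we obtain the exact answer. Given $\ell\in[0,\ee]$, let $z(\ell)\in[1/\ee,1]$ be the solution of $z=\ee^{-z\ell}$. Let $W$ be the unique continuous function on $[0,\ee]$ satisfying
\begin{equation}\label{eq:W}
\int_0^\ell W(r)\,\ee^{z(\ell)r}\,dr=\frac1{z(\ell)^2}-1\qquad\forall\ell\in[0,\ee],
\end{equation}
and define
\begin{equation}\label{eq:tau}
\tau:=\Big(1+\int_0^1W(r)\,dr\Big)^{-1}.
\end{equation}
Lemma~\ref{lem:W} shows that $W$ exists and that $0.3858<\tau<0.3861$. Recall that a graph is \textit{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors.

\begin{theorem}\label{thm:tree}
\leavevmode
\begin{enumerate}
\item There is an OCRS that is $(\tau-O(d\eps+\eps^{1/3}))$-selectable on $d$-degenerate graphs.
\item No OCRS is better than $\tau$-selectable in the vanishing regime, even on trees.
\end{enumerate}
\end{theorem}

So the selectability is exactly $\tau$ for trees, for planar graphs, and for any other class of bounded degeneracy that contains all trees. Since the active edges look locally like a tree in the vanishing regime, one might expect $\tau$ to be the answer for all graphs. Theorem~\ref{thm:neg} disproves this, because $0.3852<\tau$.

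We do not determine the exact constant for general graphs, which remains in an interval of length $0.0007$. Table~\ref{tab} summarizes the bounds.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c}\hline
Selectability as $\eps\to0$ & \citet{MMN} & This paper\\\hline
General graphs & $\ge0.382$, $\le0.390$ & $\ge\mathbf{0.3845}$ [\S\ref{sec:three}], $\le\mathbf{0.3852}$ [\S\ref{sec:bip}]\\
Bipartite graphs & $\ge0.382$, $\le0.393$ & $\ge\mathbf{0.3845}$ [\S\ref{sec:three}], $\le\mathbf{0.3852}$ [\S\ref{sec:bip}]\\
Trees & $\ge0.382$, $\le0.393$ & $=\tau\approx\mathbf{0.386}$ [\S\ref{sec:treepos}, \S\ref{sec:treeneg}]\\\hline
\end{tabular}
\caption{Previous and new bounds for adversarial edge arrivals with vanishing probabilities.}
\label{tab}
\end{table}

\textbf{Relation to arbitrary edge values.}
Without the vanishing assumption, \citet{EFGT} obtained $0.337$ for general graphs, and \citet{MMG} improved this to $0.344$. \citet{ANN} introduced \textit{stationary} schemes, whose output distribution does not depend on the order. They showed that $\alpha$ is the optimal stationary guarantee for bipartite graphs. \citet{RCZZ} recently obtained $0.3718$ for general graphs with a stationary scheme. That scheme also makes a random choice before the first arrival, in order to serve the edges whose endpoints compete for common neighbors. Our positive results do not cover arbitrary edge values.

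\section{Technical Overview}\label{sec:overview}

We call a vertex \textit{free} if it is not yet matched. Its \textit{load} is the total value of its edges that have arrived so far.

\paragraph{OCRS positive results.}
Suppose every edge is selected with probability exactly $cx_e$. If the last edge has tiny value, and each of its endpoints already has load close to $1$, then each endpoint is free with probability about $1-c$. To select this edge often enough, the two events must have covariance at least about $c-(1-c)^2$. The adversary may choose any edge to be last, so we create positive covariance between all pairs of vertices at once. We do this by drawing a global random \textit{mode}.

In each mode, the OCRS follows a deterministic \textit{plan}, which prescribes a selection rate for every edge. Proposition~\ref{prop:round} shows that a plan can be carried out if no rate exceeds the product of the planned availabilities of the two endpoints. The rounding rule is the one used by \citet{KLSST} and \citet{MMN}, with rates that vary from edge to edge, and we control its errors by a contraction argument as they do. In place of their reduction to locally tree-like graphs, we use a direct percolation estimate, which gives a polynomial error term.

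It remains to choose plans whose rates average to $c$ on every edge. We use a common mode as much as possible, and call on two rare modes only when it runs out of capacity. Vertices are then unusually likely to be free in the rare modes. This preference for the most heavily used states is borrowed from the best-fit scheme of \citet{JMZ} for knapsack constraints. On trees, a vertex is hardly affected by the edge to its parent, so every vertex can dictate the rates on the edges to its children. This lets us use an optimal continuum of modes.

\paragraph{OCRS negative results.}
We do not assume concentration. Instead we assign weights to the edges, as in the duality of \citet{LS}, and bound the weighted performance separately on each sample path. On a single path, large classes of vertices obey differential inequalities, as in the differential equation method \citep{Wor} used by \citet{MMG} for random-order arrivals.

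A scheme builds covariance by matching some vertices quickly on some sample paths. We obstruct this by giving each vertex neighbors that are themselves often matched on those paths. On trees, a deep hierarchy of this kind is the worst case, and the weights are given by $W$. On bipartite graphs the adversary can do more. It can join two classes of comparable size, so that matching one class quickly also exhausts the other, and then offer the exhausted class as neighbors to later vertices. Our bipartite input ends with edges of negligible value that test joint availability, a device from \citet{MMG} and \citet{MMN}.

\section{OCRS Positive Results}\label{sec:pos}

\subsection{Reduction to Plans}

Fix an input and an order, and write $f<e$ if $f$ arrives before $e$.

\begin{definition}
For a non-negative vector $\bm a=(a_e)_{e\in E}$, let
\[
q_v(e):=1-\sum_{f\in\partial(v):\,f<e}a_fx_f.
\]
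We call $\bm a$ a \textit{plan} if $a_e\le q_u(e)q_v(e)$ for every edge $e=(u,v)$, and $\sum_{f\in\partial(v)}a_fx_f\le0.45$ for every vertex $v$.
\end{definition}

Set $\eta:=\eps^{1/3}$ and $\tilde a_e:=(1-\eta)a_e$, and define $\tilde q_v(e)$ from $\tilde{\bm a}$ in the same way. Since $\tilde q_v(e)\ge q_v(e)$, the probability in Algorithm~\ref{alg} is at most $1-\eta$. The algorithm does not need $a_e$ until $e$ arrives.

\begin{algorithm}[H]
\caption{Plan-Rounding}\label{alg}
\begin{algorithmic}[1]
\State $\M\leftarrow\emptyset$
\For{arriving $e=(u,v)$}
\State Keep $e$ with probability $\tilde a_e/(\tilde q_u(e)\tilde q_v(e))$, independently.
\If{$e$ is active and kept, and $u$ and $v$ are free} add $e$ to $\M$.
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:round}
For every plan, Algorithm~\ref{alg} selects each edge $e$ with probability at least $(1-648\eps^{1/3})a_ex_e$.
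\end{proposition}

The proof rests on a covariance bound for subcritical percolation.

\begin{lemma}[proven in \S\ref{pf:cov}]\label{lem:cov}
Let $H$ contain each edge $e$ independently with probability $p_e\le(1-\eta)x_e$, and let $u\ne v$. Suppose $A,B\in\{0,1\}$ are determined by the connected components of $u$ and $v$ in $H$, respectively. Then $|\Cov(A,B)|\le2\eps/\eta^2=2\eta$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:round}]
We may assume $\eta<1/648$, so that $\gamma:=72\eta<1/9$. Define
\[
r_v(e):=\frac{\Pr[v\text{ is free when }e\text{ arrives}]}{\tilde q_v(e)}.
\]
The algorithm runs greedily on the graph $H$ of active and kept edges. Whether $v$ is free at a given time therefore depends only on its component in $H$. For $e=(u,v)$, Lemma~\ref{lem:cov} gives
\begin{equation}\label{eq:sel}
\Pr[e\in\M]=\tilde a_ex_e\big(r_u(e)r_v(e)+\zeta_e\big),\qquad|\zeta_e|\le\frac{2\eta}{0.55^2}\le\frac\gamma9.
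\end{equation}
When $e$ is processed, the probability that $u$ is free drops by $\Pr[e\in\M]$, and $\tilde q_u$ drops by $\tilde a_ex_e$. Hence $r_u$ changes by
\[
-\frac{\tilde a_ex_e}{\tilde q_u(e)-\tilde a_ex_e}\Big(r_u(e)\big(r_v(e)-1\big)+\zeta_e\Big).
\]
The fractions in this expression sum to at most $0.45/0.55=9/11$ over the edges at $u$. Initially all the ratios $r_v$ equal $1$. If they have all stayed within $\gamma$ of $1$ so far, then after the next edge
\[
|r_u-1|\le\frac9{11}\Big((1+\gamma)\gamma+\frac\gamma9\Big)\le\gamma.
\]
By induction they always stay within $\gamma$ of $1$. Now \eqref{eq:sel} gives
\[
\Pr[e\in\M]\ge(1-\eta)(1-2\gamma-\gamma/9)\,a_ex_e\ge(1-153\eta)\,a_ex_e.\qedhere
\]
\end{proof}

The constant plan $a_e=\alpha$ recovers the guarantee of \citet{MMN}. To do better, it suffices to construct online a \textit{random} plan with $\E[a_e]>\alpha$ for every $e$.

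\subsection{General Graphs: Proving Theorem~\ref{thm:pos}}\label{sec:three}

In this subsection,
\[
c:=0.3845,\qquad(p_1,p_2,p_3):=(0.9,\,0.05,\,0.05).
\]
We build three plans together. Let $q_{v,i}$ be the current value of $q_v$ in plan $i$, and let $m_{v,i}:=1-q_{v,i}$. When $e=(u,v)$ arrives, define its rates $a_{e,1},a_{e,2},a_{e,3}$ by
\begin{equation}\label{eq:fill}
\sum_{i\le j}p_ia_{e,i}=\min\Big\{c,\ \sum_{i\le j}p_iq_{u,i}q_{v,i}\Big\}\qquad(j=1,2,3).
\end{equation}
As long as the $q_{v,i}$ are non-negative, we have $0\le a_{e,i}\le q_{u,i}q_{v,i}$. The OCRS draws mode $i$ with probability $p_i$ at the start, and runs Algorithm~\ref{alg} on plan $i$.

We must show that the three modes together always have capacity $c$. For $j\in\{1,2\}$, put $P_j:=\sum_{i\le j}p_i$ and $\lambda_j:=1-c/P_j$, and let $R_j$ solve
\[
R_j'(t)=-\min\{c,\lambda_jR_j(t)\},\qquad R_j(0)=P_j.
\]
Call a vertex $v$ of current load $t$ \textit{good} if all $m_{v,i}\ge0$ and
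\begin{equation}\label{eq:good}
\sum_{i=1}^3p_im_{v,i}=ct,\qquad\sum_{i\le j}p_iq_{v,i}\le R_j(t)\quad(j=1,2).
\end{equation}

\begin{lemma}\label{lem:bounds}
A good vertex of load $t\le1$ satisfies
\[
m_{v,2}+m_{v,3}\le0.336\,t,\qquad m_{v,3}\le0.097\,t,\qquad0.408\,t\le m_{v,1}\le0.428\,t.
\]
\end{lemma}

\begin{proof}
Let $D_j(t):=R_j(t)-P_j+ct$. By \eqref{eq:good}, $\sum_{i>j}p_im_{v,i}\le D_j(t)$. Since $D_j$ is convex and $D_j(0)=0$, this is at most $tD_j(1)$. The function $R_j$ decreases linearly until it reaches $c/\lambda_j$, and exponentially afterwards. Solving gives
\[
D_j(1)=\frac c{\lambda_j}\big(\ee^{-s_j}-1+s_j\big),\qquad s_j:=1-\frac{(P_j-c)^2}{cP_j}.
\]
For $j=1$, we have $c/\lambda_1<0.6713$ and $0<s_1<0.2321$, so $D_1(1)<0.0168$. For $j=2$, we have $c/\lambda_2<0.646$ and $0<s_2<0.1246$, so $D_2(1)<0.00485$. Dividing by $0.05$ gives the first two bounds. The third follows from $ct-0.0168t\le0.9\,m_{v,1}\le ct$.
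\end{proof}

\begin{lemma}\label{lem:capacity}
If $u$ and $v$ are good, then $\sum_{i=1}^3p_iq_{u,i}q_{v,i}\ge c$.
\end{lemma}

\begin{proof}
Raise $m_{u,1}$ and $m_{v,1}$ until $\sum_ip_im_{u,i}=\sum_ip_im_{v,i}=c$. Both stay below $1$, and the sum in the lemma does not increase. Put $d_i:=c-m_{u,i}$ and $d_i':=c-m_{v,i}$. Then $\sum_ip_id_i=0$, so $d_1=-(d_2+d_3)/18$, and likewise for $d'$. Thus the sum is now
\[
(1-c)^2+\frac{(d_2+d_3)(d_2'+d_3')}{360}+\frac{d_2d_2'+d_3d_3'}{20}.
\]
Let $b:=0.433$. By Lemma~\ref{lem:bounds}, $d_2+d_3\ge b$ and $0.2875\le d_3\le c$. In particular $d_2\ge b-d_3>0$. The same bounds hold for $d'$, so
\[
d_2d_2'+d_3d_3'\ge(b-d_3)(b-d_3')+d_3d_3'=\frac{b^2+(2d_3-b)(2d_3'-b)}2\ge\frac{0.433^2+0.142^2}2.
\]
The sum is therefore at least $0.37884+0.00052+0.00519=0.38455>c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
We show by induction that every vertex is always good. This holds initially. Suppose it holds when $e=(u,v)$ arrives, and let $t$ be the load of $u$. By Lemma~\ref{lem:capacity} and \eqref{eq:fill},
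\begin{equation}\label{eq:avg}
\sum_{i=1}^3p_ia_{e,i}=c,
\end{equation}
so the equality in \eqref{eq:good} is preserved.

Fix $j\in\{1,2\}$, and write $S_u:=\sum_{i\le j}p_iq_{u,i}$ and $S_v:=\sum_{i\le j}p_iq_{v,i}$. By \eqref{eq:good}, $S_v\ge P_j-c$. By Lemma~\ref{lem:bounds}, $q_{u,1}\le q_{u,2}$ and $q_{v,1}\le q_{v,2}$. Chebyshev's sum inequality then gives
\[
\sum_{i\le j}p_iq_{u,i}q_{v,i}\ge\frac{S_uS_v}{P_j}\ge\lambda_jS_u.
\]
So the new value of $S_u$ is at most
\[
S_u-x_e\min\{c,\lambda_jS_u\}\le R_j(t)-x_e\min\{c,\lambda_jR_j(t)\}\le R_j(t+x_e).
\]
The first inequality holds because $S\mapsto S-x_e\min\{c,\lambda_jS\}$ is increasing, and the second because $R_j$ is convex. Thus $u$ remains good, and by symmetry so does $v$.

By Lemma~\ref{lem:bounds}, $m_{v,i}\le0.428$ at all times, so each of the three vectors is a plan. The theorem follows from \eqref{eq:avg} and Proposition~\ref{prop:round}.
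\end{proof}

\subsection{Trees: Proving Part 1 of Theorem~\ref{thm:tree}}\label{sec:treepos}

We first record the basic properties of $W$.

\begin{lemma}[proven in \S\ref{pf:W}]\label{lem:W}
Equation \eqref{eq:W} has a unique continuous solution on $[0,\ee]$. It is smooth and decreasing, and $1<W\le2$. Moreover, $0.3858<\tau<0.3861$.
\end{lemma}

The modes are indexed by $\ell\in[0,1]$. In mode $\ell$, a vertex declines the edges to its children until only $\ell$ units of load remain, and accepts them greedily from then on. If each child is free with probability $z=z(\ell)$, then the vertex ends up free with probability $\ee^{-z\ell}=z$ as well. The next lemma mixes these modes so that the average rate is $\tau$ at every load.

\begin{lemma}\label{lem:mu}
There is a probability measure $\mu$ on $[0,1]$ such that, for every $r\in[0,1]$,
\[
I(r):=\int_{[r,1]}z(\ell)^2\ee^{z(\ell)r}\,\mu(d\ell)=\tau.
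\]
\end{lemma}

\begin{proof}
Let $\mu$ have an atom of mass $\tau/z(1)$ at $1$, and a density $f$ on $[0,1)$ that satisfies
\[
z(r)f(r)=\int_{[r,1]}z(\ell)^3\ee^{z(\ell)r}\,\mu(d\ell).
\]
This is a linear Volterra equation of the second kind for $f$. Its kernel and its forcing term, which comes from the atom, are continuous and positive. Its Neumann series therefore converges to a positive continuous solution.

Since $z(r)\ee^{z(r)r}=1$, we have $I(1)=\tau$ and $I'\equiv0$. Finally, \eqref{eq:W} says that
\[
1=z(\ell)^2+\int_0^\ell W(r)\,z(\ell)^2\ee^{z(\ell)r}\,dr.
\]
Integrating against $\mu$ gives $\mu([0,1])=I(0)+\int_0^1W(r)I(r)\,dr=1$ by \eqref{eq:tau}.
\end{proof}

\begin{proof}[Proof of part 1 of Theorem~\ref{thm:tree}]
Order the vertices so that each has at most $d$ earlier neighbors, and let every edge be \textit{owned} by its earlier endpoint. At any vertex, the edges that it does not own have total value at most $\sigma:=d\eps$. We may assume $\sigma\le0.01$.

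Draw $\ell\sim\mu$, put $z:=z(\ell)\ge z(1)>0.567$, and let
\[
h(t):=\min\{1,z\ee^{z(1-t)}\}\qquad(0\le t\le1).
\]
Then $h(0)=1$, $h(1)=z$, and almost everywhere
\[
-h'(t)=z^2\ee^{z(1-t)}\,\bm1[\ell\ge1-t]\le z\,h(t).
\]
Suppose $e=(u,v)$ is owned by $u$, and the earlier edges owned by $u$ have total value $t$. Set
\[
a_e:=(1-4\sigma)\,\frac{h(t)-h(t+x_e)}{x_e}\le(1-4\sigma)\,z\,h(t).
\]
By Lemma~\ref{lem:mu}, $\E[a_e]=(1-4\sigma)\tau$.

All rates are at most $1$, so $q_u(e)\ge h(t)-\sigma$ and $q_v(e)\ge z-\sigma$. As $h(t)\ge z\ge1/2$, it follows that $q_u(e)q_v(e)\ge(1-2\sigma)^2z\,h(t)\ge a_e$. Also, $\sum_{f\in\partial(w)}a_fx_f\le1-z+\sigma<0.45$ at every vertex $w$. Hence $\bm a$ is a plan, and Proposition~\ref{prop:round} completes the proof.
\end{proof}

\section{OCRS Negative Results}\label{sec:neg}

Both negative results describe a vertex by its availability $q(r)$ when $r$ units of its load are \textit{still to come}. Thus $q$ is non-decreasing, and $q(0)$ is the final availability. Given a non-negative, non-increasing $C^1$ weight function $w$ on $[0,T]$, and a non-decreasing Lipschitz function $q$ on $[0,T]$, let
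\[
\Lambda_w(q):=\int_0^Tw(r)q'(r)\,dr.
\]
Later edges have more weight, so the best way to reach a given final availability is to start as late as possible. The second part of the next lemma makes this precise.

\begin{lemma}\label{lem:late}
\leavevmode
\begin{enumerate}
\item Let $T_0\le T$. If $q$ is random and $\E[q(r)-q(0)]\ge c\min\{r,T_0\}$ for all $r$, then $\E[\Lambda_w(q)]\ge c\int_0^{T_0}w(r)\,dr$.
\item Let $z,\xi\ge0$ and $y:=q(0)$. If $q(r)\le y\ee^{zr}+\xi$ for all $r$, and $q(T)=y\ee^{z\ell}$ for some $\ell\in[0,T]$, then
\[
\Lambda_w(q)\le zy\int_0^\ell w(r)\ee^{zr}\,dr+w(0)\xi.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Integration by parts gives
\[
\Lambda_w(q)=w(T)\big(q(T)-q(0)\big)+\int_0^T\big(-w'(r)\big)\big(q(r)-q(0)\big)\,dr,
\]
and all the coefficients are non-negative. For the first part, compare $\E[q(r)-q(0)]$ with $c\min\{r,T_0\}$. For the second, compare $q(r)$ with $y\ee^{z\min\{r,\ell\}}$.
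\end{proof}

\subsection{Bipartite Graphs: Proving Theorem~\ref{thm:neg}}\label{sec:bip}

Let $T:=0.6$. Fix an integer $K\ge2$ and put $\delta:=K^{-1/2}$. For $1\le k\le K$, define a probability vector $(\pi_{kj})_{0\le j<k}$ by
\[
\pi_{k0}:=(1-\delta)^{k-1},\qquad\pi_{kj}:=\delta(1-\delta)^{k-1-j}\quad(1\le j<k).
\]
Take disjoint vertex classes $V_0,\dots,V_K$ and $U_1,\dots,U_K$, where $|V_k|=2n^{K+1-k}$ and $|U_k|=5n^{K+1-k}$. The input consists of two copies of these classes, and we use primes for the second copy. The edges arrive in three phases, of which the first two take place within each copy.

\begin{enumerate}
\item For each $k\ge1$, present $U_k\times V_k$ with edge values $1/|U_k|$. This puts load $1$ on each vertex of $V_k$ and load $0.4$ on each vertex of $U_k$.
\item For each $j<k$, present $U_k\times V_j$ with edge values $T\pi_{kj}/|V_j|$. In total, this puts load $0.6$ on each vertex of $U_k$ and load $O(K/n)$ on each vertex of $V_j$.
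\item For all $j,k\ge1$, present $U_j\times U_k'$ with edge values $1/(n|V(G)|)$.
\end{enumerate}

We multiply all values by a common factor $1-O(K/n)$ to obtain a fractional matching. The graph is simple and bipartite, and $\eps\le1/n$. Asymptotic notation in the construction refers to $n\to\infty$ with $K$ fixed.

To define the order, give the edges of phase 1 independent uniform labels in $[0,1]$, and present them by increasing label. Give the edges of phase 2 independent uniform labels in $[0,T]$, and present them by decreasing label. The order in phase 3 is arbitrary.

Consider one of the complete bipartite graphs $C\times C'$ of the first two phases. With probability $1-o(1)$, uniformly over subsets $S\subseteq C$ and $S'\subseteq C'$ and intervals $I$,
\begin{equation}\label{eq:disc}
\#\{e\in S\times S':e\text{ has its label in }I\}=\Pr[\text{a label lies in }I]\,|S||S'|+o(|C||C'|).
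\end{equation}
Indeed, by Hoeffding's inequality, a deviation of $n^{-1/4}|C||C'|$ has probability at most $2\exp(-2n^{-1/2}|C||C'|)$. Since $|C|,|C'|\ge n$, we may take a union bound over the $2^{|C|+|C'|}$ pairs of subsets and the $O(n^2)$ intervals with endpoints on a grid of mesh $O(1/n)$. We fix labels for which \eqref{eq:disc} always holds, and reveal the resulting order to the OCRS.

In the next lemma, $\rho_k$ is the limiting fraction of $V_k$ matched in phase 1. The function $q_k$ is the limiting fraction of $U_k$ that is free during phase 2.

\begin{lemma}[proven in \S\ref{pf:fluid}]\label{lem:fluid}
Suppose an OCRS is $(c-o(1))$-selectable on these inputs in this order. Then there are jointly distributed random variables $\rho_k\in[0,0.58]$ and random non-decreasing Lipschitz functions $q_k:[0,T]\to[0,1]$, for $1\le k\le K$ and for each of the two copies, with the following properties. Put
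\[
\rho_0:=0,\qquad y_k:=q_k(0),\qquad z_k:=\sum_{j<k}\pi_{kj}(1-\rho_j).
\]
\begin{enumerate}
\item Almost surely, $q_k(T)=1-0.4\rho_k$, and $q_k(r)\le y_k\ee^{z_kr}$ for all $r$.
\item We have $\E[\rho_k]\ge c$ and $\E[q_k(r)-y_k]\ge cr$ for all $k$ and $r$.
\item We have $\E[y_jy_k']\ge c$ for all $j$ and $k$.
\end{enumerate}
\end{lemma}

We give the three phases the weights $0.647$, $w(r):=1+\ee^{-2r}$, and $1$. The next inequality bounds the weighted performance when all levels behave alike.

\begin{lemma}[proven in \S\ref{pf:cert}]\label{lem:cert}
Let $\rho\in[0,0.58]$ and $\ell\in[0,0.6]$. Put $z:=1-\rho$ and $y:=(1-0.4\rho)\ee^{-z\ell}$. Then
\[
y^2+zy\int_0^\ell w(r)\ee^{zr}\,dr+0.647\rho\le1.
\]
\end{lemma}

An OCRS may of course treat the levels differently. The weights $\pi_{kj}$ make $z_k$ change slowly with $k$, and we use this to show that it gains almost nothing by doing so.

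\begin{proof}[Proof of Theorem~\ref{thm:neg}]
Suppose an OCRS is $c$-selectable in the vanishing regime, and apply Lemma~\ref{lem:fluid}. For the first copy, define
\[
\bar y:=\frac1K\sum_{k=1}^Ky_k,\qquad Y:=\bar y^2+\frac1K\sum_{k=1}^K\big(\Lambda_w(q_k)+0.647\rho_k\big).
\]
Define $\bar y'$ and $Y'$ in the same way for the second copy. Since $(\bar y^2+\bar y'^2)/2\ge\bar y\bar y'$, Lemmas~\ref{lem:late} and~\ref{lem:fluid} give
\begin{equation}\label{eq:Ylow}
\E\Big[\frac{Y+Y'}2\Big]\ge c\Big(1+0.6+\frac{1-\ee^{-1.2}}2+0.647\Big)\ge2.5964\,c.
\end{equation}

We now bound $Y$ on a fixed sample path. For $z\in[0,1]$, let
\[
A(z):=\max_{0\le\ell\le T}\ \ee^{-z\ell}\Big(2\bar y+z\int_0^\ell w(r)\ee^{zr}\,dr\Big).
\]
This function is bounded and Lipschitz, with absolute constants. By part 1 of Lemma~\ref{lem:fluid}, $y_k=(1-0.4\rho_k)\ee^{-z_k\ell}$ for some $\ell\in[0,T]$. Lemma~\ref{lem:late} therefore gives $2\bar yy_k+\Lambda_w(q_k)\le(1-0.4\rho_k)A(z_k)$. As $\bar y^2$ is the average of $2\bar yy_k-\bar y^2$ over $k$,
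\[
Y\le\frac1K\sum_{k=1}^KL(z_k,\rho_k),\qquad\text{where}\quad L(z,\rho):=(1-0.4\rho)A(z)-\bar y^2+0.647\rho.
\]
We have $1-z_k\in[0,0.58]$, and $2\bar yy-\bar y^2\le y^2$ for every $y$. So Lemma~\ref{lem:cert} shows that $L(z_k,1-z_k)\le1$.

Next, $z_{k+1}=(1-\delta)z_k+\delta(1-\rho_k)$, and we use this formula to define $z_{K+1}$. Let $\Psi$ be an antiderivative of $0.4A-0.647$. Since $L$ is affine in $\rho$,
\begin{align*}
L(z_k,\rho_k)-L(z_k,1-z_k)&=\Psi'(z_k)\,(1-\rho_k-z_k)\\
&=\Psi'(z_k)\,\frac{z_{k+1}-z_k}\delta=\frac{\Psi(z_{k+1})-\Psi(z_k)}\delta+O(\delta).
\end{align*}
The sum over $k$ telescopes, and so
\[
Y\le1+O\Big(\frac1{K\delta}+\delta\Big)=1+O(K^{-1/2}),
\]
with an absolute implied constant. The same bound holds for $Y'$. Comparing with \eqref{eq:Ylow} and letting $K\to\infty$ yields $c\le1/2.5964<0.3852$.
\end{proof}

\subsection{Trees: Proving Part 2 of Theorem~\ref{thm:tree}}\label{sec:treeneg}

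For $z,y\in[1/\ee,1]$, define
\begin{equation}\label{eq:F}
F(z,y):=zy\Big(1+\int_0^\ell W(r)\ee^{zr}\,dr\Big),\qquad\text{where }\ell:=\frac{-\ln y}z\in[0,\ee].
\end{equation}
This will bound the weighted performance at a vertex whose children are free with probability $z$, and which is itself left free with probability $y$. Equation \eqref{eq:W} says exactly that $F(z,z)=1$. The next lemma shows that any gain from taking $y\ne z$ is paid for by a convex potential.

\begin{lemma}[proven in \S\ref{pf:pot}]\label{lem:pot}
There is a convex function $\phi:[1/\ee,1]\to[0,1]$ such that
\[
F(z,y)\le1+\phi(z)-\phi(y)\qquad\forall z,y\in[1/\ee,1].
\]
\end{lemma}

\begin{proof}[Proof of part 2 of Theorem~\ref{thm:tree}]
Take the complete $n$-ary tree of height $K$, with all edge values equal to $1/(n+1)$. The \textit{star} of an internal vertex is the set of edges to its children. Present the stars one at a time, in a fixed order of non-decreasing height. Within each star, use an independent uniformly random order. Suppose an OCRS is $c$-selectable on this input for every order. It is then also $c$-selectable for this random order. We show that $c\le\tau(1+1/K)+o(1)$ as $n\to\infty$, which suffices because $K$ is arbitrary.

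Fix an internal vertex $u$, and let $\mathcal F_u$ be the history just before its star begins. Let $q_j$ be the probability, given $\mathcal F_u$, that $u$ is free when $j$ edges of its star remain. Thus $q_n=1$ and $0\le q_j-q_{j-1}\le1/(n+1)$. Put $y_u:=q_0$, and note that $y_u\ge(1-\frac1{n+1})^n\ge1/\ee$. For a leaf $v$, put $y_v:=1$.

Let $z_u\in[1/\ee,1]$ be the average of $y_v$ over the children $v$ of $u$. Let $Z$ be the fraction of these children that are free when the star of $u$ begins. Both are determined by $\mathcal F_u$. The stars of the children are processed one after another, so $Z-z_u$ is an average of $n$ martingale differences bounded by $1$. Hence
\[
\xi:=|Z-z_u|+\frac2{\sqrt n}\qquad\text{satisfies}\qquad\E[\xi]\le\frac3{\sqrt n}.
\]

When $j$ edges remain, their child endpoints form a uniformly random $j$-subset of the children. Given $\mathcal F_u$, the fraction of them that are free differs from $Z$ by at most $j^{-1/2}$ in expectation. The next edge is uniform among the remaining ones, whatever the OCRS has done so far. Therefore
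\begin{equation}\label{eq:step}
\frac c{n+1}\le\E[q_j-q_{j-1}],\qquad q_j-q_{j-1}\le\frac{z_uq_j+|Z-z_u|+j^{-1/2}}{n+1}.
\end{equation}

We draw two conclusions from \eqref{eq:step}. First, take $j=\lceil\sqrt n\,\rceil$ and use $q_j\le y_u+j/n$. This gives
\begin{equation}\label{eq:last}
\E[z_uy_u]\ge c-o(1).
\end{equation}
Second, iterate the upper bound, using $(1-\frac{z_u}{n+1})^{-1}\le\ee^{z_u/n}$ and $\sum_{j\le n}j^{-1/2}\le2\sqrt n$. This gives $q_j\le y_u\ee^{z_uj/n}+\ee\,\xi$.

Define $q$ on $[0,\ee]$ by interpolating the values $q(j/n)=q_j$ linearly and setting $q=1$ on $[1,\ee]$. Then, for all $r\in[0,\ee]$,
\[
q(r)\le y_u\ee^{z_ur}+4\xi,\qquad\E[q(r)-q(0)]\ge\frac{cn}{n+1}\min\{r,1\}.
\]
Apply both parts of Lemma~\ref{lem:late} with $w=W$ on $[0,\ee]$. Together with \eqref{eq:tau}, \eqref{eq:last} and Lemma~\ref{lem:pot}, they give
\[
\frac c\tau-o(1)\le\E\big[z_uy_u+\Lambda_W(q)\big]\le\E[F(z_u,y_u)]+8\,\E[\xi]\le1+\E[\phi(z_u)]-\E[\phi(y_u)]+o(1),
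\]
uniformly in $u$.

Let $\Phi_k$ be the average of $\E[\phi(y_v)]$ over the vertices $v$ of height $k$. Since $\phi$ is convex, the average of $\E[\phi(z_u)]$ over the vertices $u$ of height $k$ is at most $\Phi_{k-1}$. Thus $c/\tau\le1+\Phi_{k-1}-\Phi_k+o(1)$. Averaging over $k=1,\dots,K$ gives $c/\tau\le1+1/K+o(1)$, as required.
\end{proof}

\appendix

\section{Deferred Proofs from Section~\ref{sec:pos}}

\subsection{Proof of Lemma~\ref{lem:cov}}\label{pf:cov}

Let $H'$ be an independent copy of $H$. Let $C$ be the vertex set of the component of $u$ in $H$, and let $C'$ be that of $v$ in $H'$. Define $H''$ to agree with $H$ on the edges that touch $C$, and with $H'$ on all other edges. For every set $S$, the event $C=S$ depends only on the edges that touch $S$. Hence $H''$ has the same law as $H$. Also, $A(H'')=A(H)$.

If $C\cap C'=\emptyset$, then every edge between $C$ and $C'$ is absent from both $H$ and $H'$. In this case $H''$ and $H'$ agree on all edges that touch $C'$, so $B(H'')=B(H')$. It follows that
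\[
|\Cov(A,B)|=\big|\E[A(H'')B(H'')]-\E[A(H)B(H')]\big|\le\Pr[C\cap C'\ne\emptyset].
\]

If $C$ meets $C'$, follow a path in $H$ from $u$ until it first reaches $C'$, and then follow a path in $H'$ to $v$. The result is a path of some length $k\ge1$ whose first $i$ edges lie in $H$ and whose other edges lie in $H'$, for some $0\le i\le k$.

The sum of $\prod_fp_f$ over all paths of length $k$ from $u$ to $v$ is at most $(1-\eta)^{k-1}\eps$. Indeed, summing over each of the first $k-1$ steps contributes a factor of at most $1-\eta$. Since $G$ is simple, there is then at most one choice for the last edge. Therefore
\[
\Pr[C\cap C'\ne\emptyset]\le\eps\sum_{k\ge1}(k+1)(1-\eta)^{k-1}\le\frac{2\eps}{\eta^2}.\tag*{\qed}
\]

\subsection{Proof of Lemma~\ref{lem:W}}\label{pf:W}

Both sides of \eqref{eq:W} vanish at $\ell=0$. The kernel is smooth, and equals $1/z(\ell)>0$ at $r=\ell$. Differentiating in $\ell$ therefore gives an equivalent linear Volterra equation of the second kind with smooth data. Such an equation has a unique continuous solution, and this solution is smooth.

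Write $\ell=s\ee^s$ with $s\in[0,1]$, so that $z(\ell)=\ee^{-s}$. Define
\[
g(s):=W(s\ee^s),\qquad\kappa(r):=-rW'(r),\qquad J(s):=\int_0^st\,\kappa(t\ee^s)\,\ee^{t-s}\,dt.
\]
After the substitution $r=t\ee^s$, equation \eqref{eq:W} reads
\[
\int_0^sW(t\ee^s)\ee^t\,dt=\ee^s-\ee^{-s}.
\]
Differentiate in $s$, use $\partial_sW(t\ee^s)=t\,\partial_tW(t\ee^s)$, and integrate by parts. This gives
\[
(1+s)g(s)\ee^s=2\ee^s+\int_0^st\,W(t\ee^s)\ee^t\,dt.
\]
In particular $g(0)=2$. Differentiating once more gives
\begin{equation}\label{eq:g}
(1+s)g'(s)=-2\big(g(s)-1\big)-J(s).
\end{equation}
Integrating \eqref{eq:g}, and using $\kappa(s\ee^s)=-sg'(s)/(1+s)$, we obtain
\begin{equation}\label{eq:gk}
(1+s)^2\big(g(s)-1\big)=1-\int_0^s(1+t)J(t)\,dt,\qquad
\kappa(s\ee^s)=\frac{s\big(2(g(s)-1)+J(s)\big)}{(1+s)^2}.
\end{equation}

We have $g'(0)=-2$. Suppose $g'<0$ on $[0,s^*)$ for some $0<s^*\le1$. For $s\le s^*$, we then have $\kappa(s\ee^s)\ge0$ and $J(s)\ge0$, so \eqref{eq:gk} gives
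\begin{equation}\label{eq:kappa}
\kappa(s\ee^s)\le\frac{2s}{(1+s)^4}+\frac{sJ(s)}{(1+s)^2}.
\end{equation}
Let $\kappa^*$ be the maximum of $\kappa(s\ee^s)$ over $s\le s^*$. Then $J(s)\le\kappa^*s^2/2$, and \eqref{eq:kappa} yields $\kappa^*\le27/128+\kappa^*/8$. Hence $\kappa^*<1/4$ and $J(s)\le s^2/8$. By \eqref{eq:gk},
\begin{equation}\label{eq:gbounds}
0<1-\frac{s^3}{24}-\frac{s^4}{32}\le(1+s)^2\big(g(s)-1\big)\le1.
\end{equation}
Now \eqref{eq:g} shows that $g'(s^*)<0$. So $g'$ has no zero in $[0,1]$. Consequently $W$ is decreasing with $1<W\le2$, and the bounds $J\ge0$, \eqref{eq:kappa} and \eqref{eq:gbounds} hold on all of $[0,1]$.

Finally, let $s_1=0.56714\ldots$ solve $s_1\ee^{s_1}=1$. Then
\[
\frac1\tau=2+\int_0^{s_1}\big(g(s)-1\big)(1+s)\ee^s\,ds.
\]
The integral $\int_0^{s_1}\frac{\ee^s}{1+s}\,ds=\ee^{-1}\big(\mathrm{Ei}(1+s_1)-\mathrm{Ei}(1)\big)$ lies between $0.5919$ and $0.5920$, and its integrand is less than $1.13$. By \eqref{eq:gbounds}, it exceeds the integral in the display by an amount between $0$ and
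\[
1.13\Big(\frac{s_1^4}{96}+\frac{s_1^5}{160}\Big)<0.0017.
\]
Thus $2.5902<1/\tau<2.5920$, and so $0.3858<\tau<0.3861$.\qed

\section{Deferred Proofs from Section~\ref{sec:neg}}

\subsection{Proof of Lemma~\ref{lem:fluid}}\label{pf:fluid}

For finite $n$, let $m_k(t)$ be the fraction of $V_k$ matched by edges of phase 1 with label at most $t$. Let $q_k(r)$ be the fraction of $U_k$ that is free once the edges of phase 2 with label greater than $r$ have been processed. Put $\rho_k:=m_k(1)$, and define $y_k$ and $z_k$ as in the lemma. Then $m_k(0)=0$ and $q_k(T)=1-0.4\rho_k$.

Fix an interval of labels, and condition on the history at the moment when it begins. An edge of this interval can be selected only if it is active and both of its endpoints are free at that moment. The number of such edges at $U_k$ is a sum of independent Bernoulli variables with mean $O(|U_k|)$. With probability $1-o(1)$, it is therefore within $o(|U_k|)$ of its mean.

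We estimate this mean using \eqref{eq:disc}. In phase 1, a fraction $1-0.4m_k$ of $U_k$ is free. In phase 2, at most a fraction $1-\rho_j$ of $V_j$ is free. So, for fixed $s<t$, with probability $1-o(1)$,
\begin{align}
0\le m_k(t)-m_k(s)&\le(t-s)\big(1-m_k(s)\big)\big(1-0.4m_k(s)\big)+o(1),\label{eq:f1}\\
0\le q_k(t)-q_k(s)&\le(t-s)\,z_k\,q_k(t)+o(1).\label{eq:f2}
\end{align}
Summing the selection guarantee over edges, and using \eqref{eq:disc} again, gives
\[
\E[\rho_k]\ge c-o(1),\qquad\E[q_k(r)-y_k]\ge cr-o(1).
\]
An edge of phase 3 can be selected only if both endpoints are free after phase 2, and this event is independent of the state of the edge. Averaging over $U_j\times U_k'$ gives $\E[y_jy_k']\ge c-o(1)$.

The values of all these functions at rational arguments, for both copies, form a random element of the compact space $[0,1]^{\mathbb N}$. Pass to a subsequence along which they converge in law. In the limit, the bounds on expectations hold without error terms. Likewise, \eqref{eq:f1} and \eqref{eq:f2} hold without error terms, almost surely, for all rational $s<t$. The limiting functions thus extend to non-decreasing Lipschitz functions that satisfy
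\[
m_k'\le(1-m_k)(1-0.4m_k),\qquad q_k'\le z_kq_k
\]
almost everywhere, and the bounds on expectations extend to all $r$ by continuity.

The second differential inequality gives $q_k(r)\le y_k\ee^{z_kr}$. The first shows that $m_k<1$ and that $\ln\frac{1-0.4m_k}{1-m_k}$ grows at rate at most $0.6$. Therefore
\[
\frac{1-0.4\rho_k}{1-\rho_k}\le\ee^{0.6}<\frac{0.768}{0.42},
\]
which implies $\rho_k<0.58$.\qed

\subsection{Proof of Lemma~\ref{lem:cert}}\label{pf:cert}

Write $q:=1-0.4\rho$. Evaluating the integral, we must show that $N\le1-0.647\rho$, where
\[
N:=y^2+q-y+\frac z{1+\rho}\big(y-q\ee^{-2\ell}\big).
\]

\paragraph{Reduction to $\ell=0.6$.}
Differentiation gives
\[
\frac{\partial N}{\partial\ell}=\frac{2zy\ee^{-z\ell}}{1+\rho}\Big[\rho\ee^{z\ell}+\ee^{-2\rho\ell}-(1+\rho)q\Big].
\]
The derivative of the bracket in $\ell$ is $\rho\ee^{-2\rho\ell}\big(z\ee^{(1+\rho)\ell}-2\big)$. This is at most zero, because $z\ee^{(1+\rho)\ell}\le\ee^{-\rho+0.6(1+\rho)}<2$. So the bracket is smallest at $\ell=0.6$. There we use $\ee^{0.6}>1.82$ and $\ee^{-t}\ge1-t+t^2/2-t^3/6$ to bound it below by
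\[
0.02\rho+0.028\rho^2+0.0396\rho^3-0.0656\rho^4\ge0.
\]
Hence $N$ is non-decreasing in $\ell$, and we may take $\ell=0.6$.

\paragraph{The case $\ell=0.6$.}
Put $B:=\ee^{-0.6}=0.5488116\ldots$. Then $y=B(1-0.4\rho)\ee^{0.6\rho}\ge B$, and
\begin{equation}\label{eq:N}
(1+\rho)(1-N)=0.4\rho(1+\rho)+zqB^2+2\rho y-(1+\rho)y^2.
\end{equation}
The right side is decreasing in $y$ for $y\ge1/2$, so we may replace $y$ by an upper bound. All Taylor coefficients of $(1-0.4\rho)\ee^{0.6\rho}$ of degree at least $2$ are negative. Hence $y\le BP$, where
\[
P:=1+0.2\rho-0.06\rho^2-0.036\rho^3-0.009\rho^4.
\]
For $\rho\le0.58$, expanding the square gives
\[
P^2\le1+0.4\rho-0.08\rho^2-0.096\rho^3-0.027\rho^4.
\]
Since $zq=1-1.4\rho+0.4\rho^2$, the right side of \eqref{eq:N} is at least
\[
\rho\Big[0.4(1+\rho)+2BP-B^2\big(2.8-0.08\rho-0.176\rho^2-0.123\rho^3-0.027\rho^4\big)\Big].
\]
Substituting the value of $B$ and rounding each coefficient down, we obtain
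\[
(1+\rho)(1-N-0.647\rho)\ge\rho\Big[0.00727-0.0034\rho-0.0129\rho^2-0.0025\rho^3-0.0018\rho^4\Big].
\]
The last bracket is decreasing in $\rho$, and exceeds $0.0002$ at $\rho=0.58$.\qed

\subsection{Proof of Lemma~\ref{lem:pot}}\label{pf:pot}

We use the notation of \S\ref{pf:W}. Define $\phi$ by $\phi(1/\ee)=0$ and
\[
\phi'(\ee^{-s}):=\big(g(s)-1\big)\ee^s\qquad(0\le s\le1).
\]
By \eqref{eq:g} and $J\ge0$,
\[
g'+g-1\le(g-1)\Big(1-\frac2{1+s}\Big)\le0.
\]
So $(g(s)-1)\ee^s$ is positive and non-increasing in $s$, and it equals $1$ at $s=0$. Thus $\phi$ is convex and takes values in $[0,1]$.

Let $\ell=-\ln(y)/z$ as in \eqref{eq:F}. We can also write
\[
F(z,y)=zy+\int_y^1W\Big(\frac{\ln(m/y)}z\Big)\,dm.
\]
Differentiating \eqref{eq:F} in $y$, and this expression in $z$, gives
\[
F_y=\frac{F-W(\ell)}y,\qquad F_z=y\Big(1+\int_0^\ell\kappa(r)\ee^{zr}\,dr\Big),
\]
and hence
\begin{equation}\label{eq:cross}
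F_{zy}=1+\int_0^\ell\kappa(r)\ee^{zr}\,dr-\frac{\kappa(\ell)}{zy}.
\end{equation}
Since $F(y,y)=1$, the first formula shows that $\phi'(y)=-F_y(y,y)$.

We claim that $F_{zy}\ge0$ on $[1/\ee,1]^2$. Write $\ell=s\ee^s$ with $s\in[0,1]$. If $z<\ee^{-s}$, then $y=\ee^{-z\ell}\ge\ee^{-s}$. So one of $z$ and $y$ is at least $\ee^{-s}$, and both are at least $1/\ee$. This gives
\[
zy\ge\ee^{-1-s}.
\]
Put $Q:=\int_0^\ell\kappa(r)\,dr$. By the definition of $J$, we have $J(s)\le s\ee^{-s}Q$. As $s/(1+s)\le1/2$, it follows that
\[
\frac{sJ(s)}{(1+s)^2}\le\frac{\ee^{-s}Q}4\le\ee^{-1-s}Q.
\]
Next, $\ee^s\le1+s+0.72s^2$ on $[0,1]$, so
\[
(1+s)^4-2s\,\ee^{1+s}\ge1-1.44s+0.56s^2>0.
\]
That is, $2s/(1+s)^4\le\ee^{-1-s}$. Substituting these bounds into \eqref{eq:kappa} gives
\[
\kappa(\ell)\le\ee^{-1-s}(1+Q)\le zy(1+Q).
\]
Since $\kappa\ge0$, the claim follows from \eqref{eq:cross}.

Finally, fix $z$. The derivative of $F(z,y)+\phi(y)$ in $y$ is $F_y(z,y)-F_y(y,y)$. By the claim, this is non-negative for $y\le z$ and non-positive for $y\ge z$. The maximum is therefore attained at $y=z$, where the value is $1+\phi(z)$.\qed

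\end{document}
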